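\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Symm}{\mathfrak{S}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Three-torsion in the matching complex]{Short Proofs for the Three-Torsion in the Homology of the Matching Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of three theorems of Jonsson on the matching complex $\M_n$. First, $\tilde H_d(\M_n;\Z)$ has elements of order three for $\frac{n-4}{3}\le d\le\frac{n-6}{2}$. Second, it is a nontrivial $3$-group for $\frac{n-4}{3}\le d\le\frac{2n-9}{5}$. Third, for fixed $k$, the dimension of $\tilde H_{k-1+r}(\M_{2k+1+3r};\Z_3)$ grows polynomially in $r$. For the third theorem we lower the degree of the bound from $3k$ to $2k$ and show that $2k$ is optimal. All three proofs rest on one reduction lemma and on the action of the symmetric group on a single cycle.
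\end{abstract}

\maketitle

\section{Introduction}

The faces of the \emph{matching complex} $\M_n$ are the sets of pairwise disjoint edges of the complete graph on $[n]=\{1,\dots,n\}$. We refer to Wachs \cite{Wachs} for its history.

Bouc \cite{Bouc} determined the rational homology of $\M_n$, but the integral homology is understood only in part. It vanishes below degree $\nu_n=\lceil\frac{n-4}{3}\rceil$ \cite{BLVZ,Bouc}. Bouc showed that $\tilde H_{r-1}(\M_{3r+1};\Z)\cong\Z_3$ for $r\ge2$, and Shareshian and Wachs \cite{ShWa} showed that $\tilde H_{\nu_n}(\M_n;\Z)\cong(\Z_3)^{e_n}$ with $e_n\ge1$ for all $n\ge15$. Jonsson \cite{J} developed a collection of five long exact sequences and used it to prove three main theorems, which reach into higher degrees. Our purpose is to prove these theorems more simply. We number them as he does.

Jonsson's first theorem is a polynomial upper bound of degree $3k$ on the dimension below. We prove a stronger statement.

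\begin{introthm}\label{growth-thm}
For each $k\ge0$ there is a constant $C_k$ such that, for all $r\ge0$,
\[
\binom{2k+2r}{2k}\le\dim_{\Z_3}\tilde H_{k-1+r}(\M_{2k+1+3r};\Z_3)\le C_k(r+1)^{2k}.
\]
In particular, $e_{3r+3}$ and $e_{3r+5}$ have order of growth $r^2$ and $r^4$, respectively.
\end{introthm}

The proof in \cite{J} runs two coupled recursions, for $\M_n$ and for $\M_n$ with a $0$-cell removed. In Section~\ref{growth-sec} we obtain a single recursion by applying Jonsson's filtration \cite[Section~2]{J} to a set of seven vertices. We have not found either bound of Theorem~\ref{growth-thm} in the literature. Lower bounds of degree $k$ were known for $k\le2$ \cite{ShWa} and conditionally for all $k$ \cite[Proposition~6.3]{J}.

\begin{introthm}[Jonsson]\label{group-thm}
If $\lceil\frac{n-4}{3}\rceil\le d\le\lfloor\frac{2n-9}{5}\rfloor$, then $\tilde H_d(\M_n;\Z)$ is a nontrivial finite $3$-group.
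\end{introthm}

The original proof uses three exact sequences, treats the five residues of $n$ modulo $5$ separately, and carries four descriptions of generators through the induction. In Section~\ref{vanish-sec} the induction hypothesis is the vanishing statement alone, and one step covers all residues.

\begin{introthm}[Jonsson]\label{torsion-thm}
Let $n\ge1$. If $\lceil\frac{n-4}{3}\rceil\le d\le\lfloor\frac{n-6}{2}\rfloor$, then $\tilde H_d(\M_n;\Z)$ has an element of order three. The group is nonzero exactly when $\lceil\frac{n-4}{3}\rceil\le d\le\lfloor\frac{n-3}{2}\rfloor$.
\end{introthm}

As in \cite{J}, we multiply a torsion class by a top-dimensional cycle. The argument there involves a monomorphism theorem for families of graphs, applied to two different families. It also quotes Bouc's rational formula and the theorem of Shareshian and Wachs, whose proof includes a computer calculation. In Section~\ref{torsion-sec} we write down one cycle for each $(n,d)$ and detect it by passing to a link.

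The proofs of Theorems~\ref{growth-thm}--\ref{torsion-thm} assume only textbook homology theory. The facts that we need from Bouc's work are proved in Sections~\ref{reduction-sec} and~\ref{bottom-sec}.

\subsection{Notation}

Let $\M_V$ be the matching complex on a finite vertex set $V$. A \emph{chain on $V$} is an element of its augmented chain complex $C(V)$. We grade by the number of edges and write
\[
H_m(V)=\tilde H_{m-1}(\M_V),\qquad H_m(n)=H_m([n]).
\]
Coefficients are in $\Z$ unless we say otherwise. For $n\in\{0,1\}$, the homology is one copy of the coefficient ring, in degree $m=0$. For $n<0$ we set it equal to zero. We use Jonsson's parameters $k=3d-n+4$ and $r=n-2d-3$, so that
\[
n=2k+1+3r,\qquad m=d+1=k+r.
\]

Chains on disjoint vertex sets have a product $x\wedge x'$, which obeys the Leibniz rule. Thus the product of a cycle on $V$ and a boundary on a disjoint set $W$ is a boundary on $V\cup W$.

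Let $\sigma$ be an oriented matching and $x$ a chain on $V$. Write $x=\sigma\wedge(x/\sigma)+x'$, where no matching in $x'$ contains $\sigma$. The \emph{link} $x/\sigma$ is a chain on the vertices not covered by $\sigma$, and
\begin{equation}\label{link-eq}
\partial(x/\sigma)=(-1)^{|\sigma|}(\partial x)/\sigma.
\end{equation}
Hence links of cycles are cycles and links of boundaries are boundaries.

A \emph{fork} with \emph{center} $a$ is a cycle $ab-ac$, where $a,b,c$ are distinct vertices. The factors in a product of forks always have disjoint vertex sets.

\section{Reduction with respect to two vertices}\label{reduction-sec}

The following lemma is the part of Bouc's exact sequence \cite[Lemma~9]{Bouc} that concerns generators; see also \cite[Section~2]{ShWa}. In this section, the coefficients lie in any commutative ring.

\begin{lemma}\label{fork-lem}
Suppose that $n\ge2$ and $H_{m-2}(n-4)=0$. Then $H_m(n)$ is generated by products of a fork and a cycle on the other $n-3$ vertices.
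\end{lemma}

\begin{proof}
Fix two vertices $p,q$, let $U$ be the set of the others, and let $z$ be a cycle in degree $m$. For distinct $s,t\in U$, the cycle $z/(ps\wedge qt)$ is by assumption the boundary of a chain $x_{st}$ on $U\setminus\{s,t\}$. After subtracting the boundary of $\sum ps\wedge qt\wedge x_{st}$, we may assume that no matching in $z$ has two edges meeting $\{p,q\}$. Then $z/au$ is a cycle on $U\setminus\{u\}$ for all $a\in\{p,q\}$ and $u\in U$. The cycle
\[
z-\sum_{a,u}(au-pq)\wedge(z/au)
\]
uses no edge between $\{p,q\}$ and $U$. It therefore lies in the cone over $\M_U$ with apex $pq$ and is a boundary. Each $au-pq$ is a fork.
\end{proof}

\begin{corollary}[\cite{BLVZ,Bouc}]\label{conn-cor}
If $3m<n-1$, then $H_m(n)=0$. Moreover, $H_r(3r+1)$ is generated by products of $r$ forks.
\end{corollary}

\begin{proof}
Both claims are clear for at most one vertex. The inequality $3m<n-1$ passes from $(m,n)$ to $(m-2,n-4)$ and $(m-1,n-3)$, so the first claim follows by induction from Lemma~\ref{fork-lem}. In particular $H_{r-2}(3r-3)=0$, and the second claim follows in the same way.
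\end{proof}

\section{The bottom homology group for $n\equiv1\pmod 3$}\label{bottom-sec}

The symmetric group acts on $H_r(3r+1)$ by the sign character when $r\ge2$. In \cite[Section~4.1]{J} this is deduced from the order of the group, which for $r=2$ is found by computing a presentation. We establish the action first, and no computation is then needed.

\begin{lemma}\label{sign-lem}
Let $r\ge2$, and let $\gamma\in H_r(3r+1)$ be a product of $r$ forks. Then $\pi\gamma=\sgn(\pi)\gamma$ for all $\pi\in\Symm_{3r+1}$. Moreover, $\gamma$ generates $H_r(3r+1)$, and $3\gamma=0$.
\end{lemma}

\begin{proof}
Let the forks be $a_ib_i-a_ic_i$, and let $v$ be the unused vertex. Clearly the transposition $(b_i\,c_i)$ negates $\gamma$. On the set $\{a_i,b_i,c_i,v\}$, the difference of two disjoint edges is a boundary, so the $i$th fork is homologous to each of
\[
vc_i-vb_i\qquad\text{and}\qquad b_ia_i-b_iv.
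\]
The first form shows that the class of any product of $r$ forks is negated when we exchange a center with the unused vertex. Thus $(a_i\,v)$ negates $\gamma$. The second form represents $\gamma$ by a product in which $c_i$ is unused and each $a_j$ with $j\ne i$ is still a center. Thus $(a_j\,c_i)$ also negates $\gamma$. Since $r\ge2$, the transpositions found form a connected graph on all the vertices, so they generate $\Symm_{3r+1}$. This proves the first claim.

All products of $r$ forks lie in one orbit, so $\gamma$ is a generator by Corollary~\ref{conn-cor}. Finally, the identity
\[
(ab-ac)+(bc-ba)+(ca-cb)=0
\]
gives $\gamma+\rho\gamma+\rho^2\gamma=0$ for the even permutation $\rho=(a_1\,b_1\,c_1)$. Hence $3\gamma=0$.
\end{proof}

The next consequence also appears, with coefficients in $\Z_p$ for $p\neq3$, within the proof of \cite[Theorem~5.8]{J}.

\begin{corollary}\label{six-cor}
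Let $\gamma$ be a product of two forks on a set $S$ of six vertices. Then $3\gamma$ is homologous on $S$ to a sum $\sum_{u\in S}w_u$, where $w_u$ is a cycle on $S\setminus\{u\}$.
\end{corollary}

\begin{proof}
Add a seventh vertex $v$. By Lemma~\ref{sign-lem}, $3\gamma=\partial x$ for some chain $x=x_0+\sum_u vu\wedge w_u$, with $x_0$ on $S$ and $w_u=x/vu$. As $\gamma$ avoids $v$, each $w_u$ is a cycle by \eqref{link-eq}. Hence $3\gamma=\partial x_0+\sum_u w_u$.
\end{proof}

It remains to show that the generator is nonzero. The induction step below is a direct form of the use of Bouc's sequence in \cite{Bouc}. We start the induction at $\M_4$, which avoids a calculation in $\M_7$.

\begin{theorem}[Bouc]\label{bouc-thm}
For each $r\ge0$ there is a homomorphism $\phi:H_r(3r+1)\to\Z_3$ that is nonzero on every product of $r$ forks and satisfies $\phi(\pi z)=\sgn(\pi)\phi(z)$ for all $\pi\in\Symm_{3r+1}$. For $r\ge2$, it is an isomorphism.
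\end{theorem}

\begin{proof}
For $r=0$, reduce modulo $3$. For $r=1$, label the three components of $\M_4$, which are the perfect matchings, by the elements of $\Z_3$. Send each edge to the label of its component. The two edges of a fork get different labels. A transposition fixes one component and exchanges the other two, so it negates differences of labels.

Let $r\ge2$, and let $\phi$ be the map for $r-1$. By Lemma~\ref{sign-lem}, it suffices to show that some product of $r$ forks is not a boundary. Write the vertex set as $U\cup\{p,q\}$ with $U=[3r-1]$. For $s\in U$, define
\[
\phi_s:H_{r-1}(U\setminus\{s\})\to\Z_3,\qquad\phi_s(z)=\sgn(\pi)\phi(\pi z),
\]
where $\pi$ is a permutation of $U$ with $\pi(s)=3r-1$. The choice of $\pi$ does not matter. Composing $\pi$ with $(s\,t)$, we see that
\begin{equation}\label{anti-eq}
\phi_s(z)=-\phi_t(z)\quad\text{if $s\neq t$ and $z$ is a cycle on $U\setminus\{s,t\}$.}
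\end{equation}

Fix $u\in U$ and a product $\gamma$ of $r-1$ forks on $U\setminus\{u\}$, so that $\phi_u(\gamma)\ne0$. Suppose that $(pu-pq)\wedge\gamma=\partial x$. By \eqref{link-eq}, $x_{st}=x/(ps\wedge qt)$ is a cycle on $U\setminus\{s,t\}$ for all distinct $s,t\in U$. We have
\begin{align*}
x/ps&=\textstyle\sum_t qt\wedge x_{st}+(\text{a chain on }U\setminus\{s\}),\\
x/qt&=\textstyle-\sum_s ps\wedge x_{st}+(\text{a chain on }U\setminus\{t\}).
\end{align*}
Take boundaries and use \eqref{link-eq} again. In $H_{r-1}(U\setminus\{s\})$, the sum $\sum_t x_{st}$ equals $-\gamma$ if $s=u$ and $0$ otherwise. In $H_{r-1}(U\setminus\{t\})$, the sum $\sum_s x_{st}$ equals $0$. Now \eqref{anti-eq} gives
\[
\phi_u(\gamma)=-\sum_{s\ne t}\phi_s(x_{st})=\sum_{s\ne t}\phi_t(x_{st})=0,
\]
a contradiction.
\end{proof}

\section{Homology in higher degrees}

\subsection{Elements of order three}\label{torsion-sec}

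On $2j+1$ vertices $a_1,\dots,a_j$, $b_0,\dots,b_j$, consider Bouc's \emph{hook cycle} \cite[Lemma~8]{Bouc}
\[
h_j=\sum_\pi\sgn(\pi)\,a_1b_{\pi(1)}\wedge\dots\wedge a_jb_{\pi(j)},
\]
where $\pi$ runs over the permutations of $\{0,\dots,j\}$. It is a cycle because, once the $i$th edge is deleted, the terms of $\pi$ and $\pi\circ(0\;i)$ cancel. Note that $h_0=1$ and that $h_1$ is a fork. For a cycle $z$ on a disjoint set $W$,
\begin{equation}\label{hook-eq}
(h_j\wedge z)/a_jb_j=\pm h_{j-1}\wedge z.
\end{equation}
So if $h_{j-1}\wedge z$ is not a boundary on its $2j-1+|W|$ vertices, then $h_j\wedge z$ is not a boundary on its $2j+1+|W|$ vertices.

\begin{proof}[Proof of Theorem~\ref{torsion-thm}]
The first range is $k\ge0$, $r\ge3$. Let $\gamma$ be a product of $r-1$ forks on a set $W$ of $3r-2$ vertices, and consider
\[
h_{k+1}\wedge\gamma\in H_{k+r}(2k+1+3r).
\]
This class is killed by $3$, because $3\gamma$ is a boundary on $W$ by Lemma~\ref{sign-lem}. It is nonzero by \eqref{hook-eq} and Theorem~\ref{bouc-thm}, because $h_1\wedge\gamma$ is a product of $r$ forks on $3r+1$ vertices.

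The second range is $k\ge0$, $r\ge0$. Here let $\gamma$ be a product of $r$ forks on $3r$ vertices. Then $h_k\wedge\gamma$ is nonzero by \eqref{hook-eq} and Theorem~\ref{bouc-thm}. If $k<0$, the group vanishes by Corollary~\ref{conn-cor}. If $r<0$, then $2m\ge n\ge1$. Any matching with $m$ edges is then perfect and is determined by any $m-1$ of its edges, so there are no nonzero cycles.
\end{proof}

\subsection{Vanishing when $3$ is invertible}\label{vanish-sec}

\begin{proposition}\label{vanish-prop}
Suppose that $3$ is invertible in the coefficient ring. Then $H_m(n)=0$ whenever $5m\le2n-4$.
\end{proposition}

\begin{proof}
For $n\le6$, the inequality implies $3m<n-1$, and Corollary~\ref{conn-cor} applies. For $n\ge7$, induction gives
\[
H_{m-2}(n-4)=H_{m-3}(n-7)=H_{m-2}(n-5)=0.
\]
Since the first two groups vanish, we may apply Lemma~\ref{fork-lem} twice. Thus $H_m(n)$ is generated by products $\gamma\wedge z$, where $\gamma$ is a product of two forks on a set $S$ of six vertices and $z$ is a cycle on $[n]\setminus S$. By Corollary~\ref{six-cor}, $3\gamma\wedge z$ is homologous to $\sum_{u\in S}w_u\wedge z$, with $w_u$ a cycle on $S\setminus\{u\}$. Since the third group vanishes, $z$ is a boundary on the $n-5$ vertices outside $S\setminus\{u\}$. Hence every $w_u\wedge z$ is a boundary, and so is $\gamma\wedge z$.
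\end{proof}

\begin{proof}[Proof of Theorem~\ref{group-thm}]
The upper bound on $d$ says that $5m\le2n-4$. By Proposition~\ref{vanish-prop}, the finitely generated group $H_m(n)$ vanishes after tensoring with $\Z[\frac13]$, so it is a finite $3$-group. The given range is $0\le k\le r-2$, so the group is nonzero by Theorem~\ref{torsion-thm}.
\end{proof}

\subsection{Growth of the homology over $\Z_3$}\label{growth-sec}

\begin{proof}[Proof of the upper bound in Theorem~\ref{growth-thm}]
Take coefficients in $\Z_3$. Put $\beta_k(n)=\dim H_m(n)$ if $3m=n+k-1$ for an integer $m$, and $\beta_k(n)=0$ otherwise. We prove that $\beta_k(n)=O(n^{2k})$ by induction on $k$. By Corollary~\ref{conn-cor} and Lemma~\ref{sign-lem}, $\beta_k(n)=0$ for $k<0$ and $\beta_0(n)\le1$ for $n\ge7$.

Let $k\ge1$, and split $[n]$ into a set $S$ of seven vertices and its complement $W$. Let $F_i$ be the subcomplex spanned by the matchings with at most $i$ edges between $S$ and $W$, and put $F_{-1}=0$. In $F_i/F_{i-1}$ the boundary map never deletes such an edge. So this quotient is a direct sum of at most $\binom7i n^i$ copies of $C([7-i])\otimes C([n-7-i])$, shifted by $i$. By the K\"unneth formula, the homology of each copy in degree $m$ is the direct sum over $j$ of the spaces
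\[
H_j(7-i)\otimes H_{m-i-j}(n-7-i).
\]
The second factor has dimension $\beta_{k-\ell}(n-7-i)$, where $\ell=2i+3j-7$. By the exact sequences of the pairs $(F_i,F_{i-1})$, the dimensions of all these spaces add up to an upper bound on $\beta_k(n)$. In this bound, a summand with $i=0$ may be replaced by its image in $H_m(n)$.

First consider $(i,j)=(0,2)$. The space $H_2(S)$ is spanned by a single product $\gamma$ of two forks, which avoids some vertex $v\in S$. The image of $H_2(S)\otimes H_{m-2}(W)$ therefore lies in $\gamma\wedge H_{m-2}(W\cup\{v\})$ and has dimension at most $\beta_k(n-6)$.

Every other nonzero term has $3j\ge6-i$ by Corollary~\ref{conn-cor}. We claim that $2\ell-i=3i+6j-14$ is positive. If $i\ge3$, it is at least $i-2$. If $i\le2$, then $j\ge2$, and $(i,j)\ne(0,2)$ gives $3i+6j\ge15$. In particular $\ell\ge1$, so by induction the pair $(i,j)$ contributes $O(n^{i+2(k-\ell)})=O(n^{2k-1})$. The number of pairs is bounded, and hence
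\[
\beta_k(n)\le\beta_k(n-6)+O(n^{2k-1}).
\]
Summation gives $\beta_k(n)=O(n^{2k})$.
\end{proof}

This contains the form of the bound given in \cite[Theorem~5.14]{J}, a polynomial with leading term $3^kr^{3k}/k!$ that is valid for $r\ge k+2$. For $k\ge1$, add that term to $C_k(r+1)^{2k}$. For $k=0$, use $\beta_0(n)\le1$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{growth-thm}]
Divide the vertices into a single vertex $v$, a set of $r$ centers, and a set $L$ of size $2k+2r$. For each subset $A\subseteq L$ of size $2k$, choose a copy $h_A$ of $h_k$ on $A\cup\{v\}$ with $b_0=v$. Its term $\sigma_A=a_1b_1\wedge\dots\wedge a_kb_k$ is a perfect matching of $A$. Choose also a product $\gamma_A$ of $r$ forks that has the given centers and covers $L\setminus A$.

Every edge of $\gamma_A$ contains a center. Hence $(h_A\wedge\gamma_A)/\sigma_B$ equals $\gamma_A$ if $B=A$ and $0$ otherwise. By Theorem~\ref{bouc-thm}, the maps $z\mapsto\phi(z/\sigma_B)$ together send the integral group $H_{k+r}(2k+1+3r)$ onto $(\Z_3)^N$, where $N=\binom{2k+2r}{2k}$. The universal coefficient theorem gives the bound. It also identifies $e_{3r+3}$ and $e_{3r+5}$ with the dimensions for $k=1$ and $k=2$.
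\end{proof}

\section{Concluding remarks and questions}

Two further results of \cite{J} follow from the same arguments. Unlike the proofs above, these remarks quote the literature.

The first concerns ranks. For $k\ge0$ and $r\ge3$, the group $H_{k+r}(2k+1+3r)$ contains $(\Z_3)^N$ with $N=\binom{2k+2}{k+1}-1$, which is at least as large as the ranks in \cite[Theorem~5.4]{J}. To see this, let $\gamma$ be as in the first part of the proof of Theorem~\ref{torsion-thm}, and let $Z$ be the group of top-dimensional cycles on the other $2k+3$ vertices. It has rank $\binom{2k+2}{k+1}$ \cite{Bouc}. Suppose that $z\in Z$ and $z\wedge\gamma$ is a boundary. For each matching $\sigma$ with $k$ edges on those vertices, $z/\sigma$ is a cycle on three vertices. Its three coefficients agree modulo $3$ by Lemma~\ref{sign-lem} and Theorem~\ref{bouc-thm}. Any two maximal matchings on an odd set are joined by a sequence of single-edge changes, so one coefficient of $z$ determines all the others modulo $3$. The map $z\mapsto z\wedge\gamma$ on $Z/3Z$ thus has a kernel of dimension at most one.

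The second is \cite[Theorem~4]{J}: if $q\ge3$ and $G_q=H_{2q+1}(5q+4)$ has $5$-torsion, then so does $H_{2q+1+u}(5q+4+2u)$ for every $u\ge0$. Localize at $5$. For $(m,n)=(2q+1,5q+4)$, the first two groups displayed in the proof of Proposition~\ref{vanish-prop} still vanish. That proof then shows that $G_q$ is generated by products $w\wedge z$ with $w\in H_2(5)$ and $z\in G_{q-1}$. Since $G_2$ is finite \cite{Bouc}, so is $G_q$ for all $q\ge2$. Twice any element of $H_2(5)$ is a combination of copies of $h_2$ \cite[Theorem~1.1]{WL}. Hence some $h_2\wedge z$ is nonzero with $z$ of finite order. By \eqref{hook-eq}, $h_{2+u}\wedge z$ is then a nonzero torsion class.

Our method does not decide Jonsson's conjecture that there is $3$-torsion for $r=2$ and all $k$. In that case the class $\gamma$ in Section~\ref{torsion-sec} is a single fork, which has infinite order. We also do not know whether the dimension in Theorem~\ref{growth-thm} equals a polynomial in $r$ for large $r$. For $k=1$, the computed values $e_{12}=56$ and $e_{15}=92$ \cite{ShWa,Jmore} both equal $\binom{n-1}{2}+1$.

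\end{document}
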